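\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Z{{\mathbb Z}}
\def\Zp{{\mathbb Z^+}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Truncated test functions and stationary distributions for
asymptotically homogeneous Markov chains on $\Zp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Denisov, Korshunov and Wachtel
on the exact tail of the stationary distribution of an asymptotically
homogeneous Markov chain on $\Zp$ in the Cram\'er case. We test
stationarity against a truncated exponential function. The resulting
identity gives the upper bound, the value of the constant and its
positivity, so neither a harmonic function nor a renewal theorem is
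required. The argument covers both summable and non-summable rates of
convergence. We also derive their theorem on harmonic functions from
one convexity inequality.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\noindent Let $X$ be a Markov chain on $\Zp=\{0,1,2,\ldots\}$ with
transition probabilities $P(i,j)$, and write $\xi(i)$ for its jump
from $i$, so that
$$
\P\{\xi(i)=k\}=P(i,i+k),\quad k\ge -i.
$$
The chain is {\it asymptotically homogeneous} if $\xi(i)$ has a weak
limit $\xi$ as $i\to\infty$. Suppose that $\E\xi<0$, that
$\E e^{\beta\xi}=1$ for some $\beta>0$, and that $X$ has a stationary
distribution $\pi$. The question is when the Cram\'er--Lundberg formula
\begin{equation}\label{CL}
\pi(i)\sim ce^{-\beta i}\quad\mbox{as }i\to\infty,\qquad 0<c<\infty,
\end{equation}
carries over from the reflected random walk to $X$.

Borovkov and Korshunov \cite{BK} and Foley and McDonald \cite{FM}
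treated the case where a weighted distance between the laws of $\xi(i)$
and $\xi$ is summable in $i$. Denisov, Korshunov and Wachtel
\cite[Theorem 2]{DKW} showed that, given a suitable majorant for the
jumps, only the numbers $|\E e^{\beta\xi(i)}-1|$ need to be summable.
This theorem is our main subject.

The proof in \cite{DKW} kills the chain in a large interval and tilts
it exponentially. A coupling with a random walk bounds exponential
moments of local times, and these bounds yield a harmonic function of
the tilted kernel. Doob's transform then expresses $\pi$ through the
renewal measure of a transient chain, to which Korshunov's key renewal
theorem \cite{K08} is applied. The later monograph \cite{Book} develops
a change of measure by functions that are only nearly harmonic. Its
treatment of asymptotically homogeneous chains again starts from the
key renewal theorem.

We work with $\pi$ itself. Under $\pi$, the bounded function
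$\min(e^{\beta i},e^{\beta n})$ of $i$ has zero mean drift. For
$u(i):=\pi(i)e^{\beta i}$ this says that
$$
S(n):=\sum_{i=0}^n u(i)\bigl(\E e^{\beta\xi(i)}-1\bigr)
=\sum_{i=0}^\infty u(i)K(i,n)
$$
with an explicit {\it nonnegative} kernel $K$. The term $i=n$ on the
right gives $u(n)=O(S(n))$. Hence the relative increments of $S(n)$ are
summable, and $S(n)$ has a limit which is both finite and positive.
A classical maximum principle then shows that $u(n)$ converges as well.

The identity is proved in Section \ref{sec:identity}. In Section
\ref{sec:tails} we deduce \eqref{CL} and its extension to non-summable
rates. The theorem of \cite{DKW} on harmonic functions is not needed
for this, but it is of independent interest and we give a short proof
of it in Section \ref{sec:harmonic}. Theorems
\ref{th:harmonic}--\ref{th:variable} are numbered as in \cite{DKW}.
Theorem \ref{th:main} has the hypotheses stated there. In each of the
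other two we make explicit a non-degeneracy condition which is used
tacitly in \cite{DKW}, and we show that it cannot be omitted.

\section{On the limit of the harmonic function of a transient kernel}
\label{sec:harmonic}

In this section $Q$ is a nonnegative kernel on $\Zp$ with
$0<Q(i,\Zp)<\infty$ for all $i$, and $X$ has transition probabilities
$P(i,j)=Q(i,j)/Q(i,\Zp)$. The subscript in $\P_i$ and $\E_i$ is the
initial state. Put
$$
\delta(i):=\log Q(i,\Zp),\qquad
\delta:=\sum_{i=0}^\infty\delta^+(i),\qquad
\ell(j):=\sum_{n=0}^\infty\I\{X_n=j\},
$$
where $x^\pm:=\max(\pm x,0)$. The function introduced in \cite{DKW} is
$$
f(i):=\E_i\prod_{n=0}^\infty Q(X_n,\Zp)=\E_ie^A,
\qquad A:=\sum_{j=0}^\infty\delta(j)\ell(j).
$$

\begin{theorem}\label{th:harmonic}
Let $\sum_i|\delta(i)|<\infty$ and, for each $N$, let
\begin{equation}\label{escape}
\P_i\{X_n>N\mbox{ for all }n\ge0\}\to1\quad\mbox{as }i\to\infty.
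\end{equation}
Assume that $\sup_i\E_ie^{\delta\ell(i)}<\infty$ if $\delta>0$, and
that $\sup_i\E_i\ell(i)<\infty$ if $\delta=0$. Then $f$ is finite,
$Qf=f$, and $f(i)\to1$ as $i\to\infty$.
\end{theorem}

\begin{proof}
Set $\psi(x):=(e^{\delta x}-1)/\delta$, with $\psi(x):=x$ if
$\delta=0$. By assumption, $M:=\sup_j\E_j\psi(\ell(j))$ is finite.
Let $h(i,j):=\P_i\{\ell(j)\ge1\}$. Since $\psi(x)\ge x$ and
$\psi(0)=0$, the Markov property at the first visit to $j$ gives
$$
\E_i\ell(j)\le\E_i\psi(\ell(j))\le Mh(i,j).
$$
In particular, the series $A$ converges absolutely a.s.
Convexity of the exponential function implies
$$
1-\sum_{j=0}^\infty\delta^-(j)\ell(j)\ \le\ e^A\ \le\
1+\sum_{j=0}^\infty\delta^+(j)\psi(\ell(j)).
$$
The upper bound is Jensen's inequality for the points $\delta\ell(j)$
with weights $\delta^+(j)/\delta$, and is trivial if $\delta=0$.
Taking expectations, we obtain
$$
|f(i)-1|\le M\sum_{j=0}^\infty|\delta(j)|h(i,j).
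$$
By \eqref{escape}, $h(i,j)\to0$ as $i\to\infty$ for each $j$, so
$f(i)\to1$ by dominated convergence. Finally, the Markov property at
time $1$ gives $f(i)=Q(i,\Zp)\sum_jP(i,j)f(j)=Qf(i)$.
\end{proof}

This argument condenses Propositions 2 and 3 of \cite{DKW}, where the
two bounds come from Jensen's inequality and from H\"older's inequality
for an infinite product. The condition $\sup_i\E_i\ell(i)<\infty$ is
assumed in the first of those propositions but is not repeated in
\cite[Theorem 1]{DKW}. It is automatic for $\delta>0$. The next example
shows that it cannot be dropped for $\delta=0$.

\begin{example}
Let $Q(0,1)=1$ and, with $s_i:=2^{-i-2}$,
$$
Q(i,i+1)=2s_i,\quad Q(i,i-1)=s_i,\quad Q(i,i)=1-4s_i,\quad i\ge1.
$$
Here $\sum_i|\delta(i)|<\infty$ and $\delta=0$. Condition
\eqref{escape} holds because $X$ is a time change of a reflected simple
random walk with positive drift. The kernel $Q$ is substochastic, and
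$f$ is the probability of never being killed. Each sojourn at a
positive state ends in killing with probability $1/4$, so $f\equiv0$.
\hfill$\Box$
\end{example}

\section{Stationarity equation for a truncated test function}
\label{sec:identity}

From now on $X$ has a stationary distribution $\pi$, with $\pi(i)>0$
for all $i$. Let $g$ be a positive non-decreasing function on $\Zp$
such that each of the variables $Y_i:=g(i+\xi(i))/g(i)$ has finite
mean. The basic case is $g(i)=e^{\beta i}$, where
$Y_i=e^{\beta\xi(i)}$. Put
$$
u(i):=\pi(i)g(i),\qquad a(i):=\E Y_i-1,\qquad
Q(i,n):=P(i,n)\frac{g(n)}{g(i)},
$$
and
$$
K(i,n):=\left\{
\begin{array}{ll}
\E\bigl(Y_i-g(n)/g(i)\bigr)^+ &\mbox{if }i\le n,\\[1mm]
\E\bigl(g(n)/g(i)-Y_i\bigr)^+ &\mbox{if }i>n.
\end{array}\right.
$$

\begin{proposition}\label{pro:identity}
For every $n\in\Zp$,
\begin{align}
u(n)&=\sum_{i=0}^\infty u(i)Q(i,n),\label{eq.Q}\\
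S(n):=\sum_{i=0}^nu(i)a(i)&=\sum_{i=0}^\infty u(i)K(i,n).\label{eq.K}
\end{align}
\end{proposition}

\begin{proof}
Equation \eqref{eq.Q} is $\pi=\pi P$ multiplied by $g(n)$.
The function $V(i):=\min(g(i),g(n))$ is bounded, so stationarity gives
$$
0=\sum_{i=0}^\infty\pi(i)\bigl[\E V(i+\xi(i))-V(i)\bigr]
=\sum_{i=0}^\infty u(i)\bigl[\E\min(Y_i,t_i)-\min(1,t_i)\bigr],
$$
where $t_i:=g(n)/g(i)$. If $i\le n$, then $t_i\ge1$, and the last
bracket equals $a(i)-K(i,n)$ because $\min(y,t)=y-(y-t)^+$.
If $i>n$, then $t_i\le1$, and it equals $-K(i,n)$ because
$\min(y,t)=t-(t-y)^+$. This proves \eqref{eq.K}.
\end{proof}

Equating the stationary drift of a test function to zero is the
standard equilibrium identity; see \cite{BK} and the references there.
Formula \eqref{eq.K} can be read as a discrete Tanaka formula for
$g(X)$ at the level $g(n)$, averaged over $\pi$. Truncated and
piecewise defined test functions have been used to estimate renewal
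measures of transient chains in \cite[Theorem 2]{K08} and \cite{DKW19}.

\begin{example}
If $|\xi(i)|\le1$ for all $i$, then $K(i,n)=0$ for $i\ne n$, and
\eqref{eq.K} becomes $S(n)=u(n)K(n,n)$. Together with
$S(n)-S(n-1)=u(n)a(n)$, this is a first order linear recursion for
$S(n)$. For general jumps we still have $S(n)\ge u(n)K(n,n)$, and this
inequality will be enough.\hfill$\Box$
\end{example}

\section{Asymptotically homogeneous chains: exact tails of stationary
distributions}
\label{sec:tails}

Throughout this section $\xi(i)\Rightarrow\xi$ as $i\to\infty$, the
support of $\xi$ has greatest common divisor $1$, and, for some
$\beta>0$,
$$
\E\xi<0,\qquad \E e^{\beta\xi}=1,\qquad m:=\E\xi e^{\beta\xi}<\infty.
$$
In particular, $\xi$ takes values of both signs. The finite sums of
points of its support therefore form a group, and this group is $\Z$.

\begin{theorem}\label{th:main}
Let $\xi(i)\le_{\rm st}\Xi$ for all $i$, where
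$\E\Xi e^{\beta\Xi}<\infty$, and let
\begin{equation}\label{summable}
\sum_{i=0}^\infty\bigl|\E e^{\beta\xi(i)}-1\bigr|<\infty.
\end{equation}
Then $\pi(i)\sim ce^{-\beta i}$ as $i\to\infty$, with $0<c<\infty$.
\end{theorem}

The proof has two steps. The first, based on \eqref{eq.K}, is the new
one. The second is the compactness argument of Erd\H{o}s, Feller and
Pollard \cite{EFP}; see also Feller and Orey \cite{FO}. Korshunov
\cite{K08} adapted that argument to renewal measures of asymptotically
homogeneous chains, using the Choquet--Deny theorem and identifying the
limit from the flow across a level. Here it is applied directly to $u$,
and \eqref{eq.K} identifies the limit.

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $g(i)=e^{\beta i}$ in Section \ref{sec:identity}. We need three
properties.
\begin{itemize}
\item[(A)] $\sum_i|a(i)|<\infty$.
\item[(B)] For each $k\in\Z$, as $i\to\infty$,
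\begin{align*}
Q(i,i+k)&\to q(k):=e^{\beta k}\P\{\xi=k\},\\
K(i,i+k)&\to\kappa(k):=\left\{
\begin{array}{ll}
\E(e^{\beta\xi}-e^{\beta k})^+&\mbox{if }k\ge0,\\
\E(e^{\beta k}-e^{\beta\xi})^+&\mbox{if }k<0.
\end{array}\right.
\end{align*}
\item[(C)] There is a summable sequence $b(k)$, $k\in\Z$, which bounds
both $Q(i,i+k)$ and $K(i,i+k)$ for all $i\ge0$ and $k\ge-i$.
\end{itemize}
Property (A) is \eqref{summable}. The nonnegative variables $Y_i$
converge weakly to $e^{\beta\xi}$, and $\E Y_i\to1=\E e^{\beta\xi}$ by
(A). They are thus uniformly integrable, and (B) follows. In (C), take
$b(k)=e^{\beta k}$ for $k<0$ and $b(k)=\E\{e^{\beta\Xi};\Xi\ge k\}$
for $k\ge0$; then
$\sum_{k\ge0}b(k)\le\E(1+\Xi^+)e^{\beta\Xi}<\infty$.
In the two steps below, $g$ enters only through Proposition
\ref{pro:identity} and (A)--(C).

\smallskip
{\it Step 1: $S(n)$ has a finite positive limit and $u$ is bounded.}
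Since $\P\{\xi>0\}>0$, the number $\theta:=\kappa(0)/2$ is positive.
By (B), there is an $N$ such that $K(n,n)\ge\theta$ for $n\ge N$.
Keeping only the term $i=n$ on the right of \eqref{eq.K}, we get
\begin{equation}\label{key}
S(n)\ge\theta u(n)>0,\quad n\ge N.
\end{equation}
Consequently,
$$
\biggl|\frac{S(n-1)}{S(n)}-1\biggr|=\frac{u(n)|a(n)|}{S(n)}
\le\frac{|a(n)|}{\theta},\quad n>N.
$$
By (A), the product of the positive numbers $S(n-1)/S(n)$, $n>N$,
converges to a finite nonzero value. That is,
$S(n)\to S\in(0,\infty)$. By \eqref{key}, $u$ is bounded.

\smallskip
{\it Step 2: $u$ converges.}
Let $L$ be either $\limsup u(n)$ or $\liminf u(n)$, and take
$n_r\to\infty$ with $u(n_r)\to L$. Passing to a diagonal subsequence,
we may assume that $v(j):=\lim_ru(n_r+j)$ exists for every $j\in\Z$.
Write \eqref{eq.Q} at $n=n_r+j$ and \eqref{eq.K} at $n=n_r$ as sums
over $k=n-i$. By (C), their terms are at most $b(k)\sup_iu(i)$.
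Hence (B) and dominated convergence give
\begin{equation}\label{limit}
v(j)=\sum_{k\in\Z}q(k)v(j-k),\qquad S=\sum_{k\in\Z}\kappa(k)v(-k).
\end{equation}
All values of $v$ are limit points of $u$, so $v(0)=L$ is the maximum
or the minimum of $v$. As $q$ is a probability distribution, the first
equation shows that $v(j)=L$ forces $v(j-k)=L$ for every $k$ in the
support of $\xi$. Every integer is a sum of such $k$, so $v\equiv L$.
The second equation now gives
$$
L=\frac{S}{\sum_{k\in\Z}\kappa(k)}\in(0,\infty).
$$
This value is the same for both choices of $L$, so it is the limit of
$u(n)=\pi(n)g(n)$.
\end{proof}

The proof also gives the constant. Summing a geometric progression, we
find that
$$
\sum_{k\in\Z}\kappa(k)
=\E\biggl[\xi e^{\beta\xi}-\frac{e^{\beta\xi}-1}{e^\beta-1}\biggr]=m,
$$
and therefore
$$
c=\frac1m\sum_{i=0}^\infty\pi(i)e^{\beta i}
\bigl(\E e^{\beta\xi(i)}-1\bigr).
$$
Expressions of this form are known from Goldie \cite{Goldie} for random
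equations and from Korshunov \cite{K04} for non-lattice chains; see
also \cite[Theorem 4]{K16}. The terms may have either sign, and in
\cite{BK,K04} the positivity of $c$ requires an additional hypothesis.
Here it comes from \eqref{key}.

When \eqref{summable} fails, the exponent is allowed to depend on the
state. Only the verification of (A)--(C) changes.

\begin{theorem}\label{th:variable}
Let
\begin{equation}\label{moment}
\sup_{i\ge0}\E e^{(\beta+\varepsilon)\xi(i)}<\infty
\quad\mbox{for some }\varepsilon>0.
\end{equation}
Let $\beta(x)$, $x\ge0$, be a differentiable function which does not
tend to $0$ at infinity. Suppose that $|\beta'(x)|\le\gamma(x)$ for a
decreasing integrable function $\gamma$, and that
\begin{equation}\label{summable.var}
\sum_{i=0}^\infty\bigl|\E e^{\beta(i)\xi(i)}-1\bigr|<\infty.
\end{equation}
Then $\pi(i)\sim c\exp\{-\int_0^i\beta(y)dy\}$ as $i\to\infty$, with
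$0<c<\infty$.
\end{theorem}

In \cite{DKW} it is also assumed that $\gamma(x)=o(1/x)$, which we do
not use. The case $\beta(x)\to0$ is not excluded in the statement
there, but the proof relies on $\beta(i)\to\beta$. The exclusion is
needed, since $\beta(x)\equiv0$ satisfies \eqref{summable.var}.
It loses nothing, because the conclusion is false whenever
$\beta(x)\to0$. Indeed, for $g(i)=e^{\beta i/2}$ we have
$a(i)\to\E e^{\beta\xi/2}-1<0$ by \eqref{moment}, while $S(n)\ge0$ by
\eqref{eq.K}. Hence $\sum_i\pi(i)e^{\beta i/2}<\infty$.

\begin{proof}[Proof of Theorem \ref{th:variable}]
As $\gamma$ is integrable, $\beta(x)$ has a finite limit $\lambda\ne0$.
Fatou's lemma and \eqref{summable.var} give $\E e^{\lambda\xi}\le1$, so
$0<\lambda\le\beta$ by strict convexity. Then \eqref{moment} makes
$e^{\beta(i)\xi(i)}$ uniformly integrable for large $i$. Thus
$\E e^{\lambda\xi}=1$, that is, $\lambda=\beta$.

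Replacing $\beta(x)$ by $\beta(\max(x,x_0))$ with $x_0$ large, we may
assume that $\beta/2\le\beta(x)\le\beta+\varepsilon/2$ for all $x$.
This affects only the value of $c$. It preserves \eqref{summable.var}
and the bound
\begin{equation}\label{lipschitz}
|\beta(y)-\beta(x)|\le\gamma(x)(y-x),\quad 0<x\le y.
\end{equation}
Take $g(i):=\exp\int_0^i\beta(y)dy$, which is increasing. Both
$g(i+k)/g(i)$ and $e^{\beta(i)k}$ are at most
$w(k):=\max(e^{\beta k/2},e^{(\beta+\varepsilon/2)k})$.
Let $\rho:=\min(\beta,\varepsilon)/2$. By \eqref{moment} and Markov's
inequality, there is a $C\ge1$ such that
\begin{equation}\label{weight}
w(k)\P\{\xi(i)=k\}\le Ce^{-\rho|k|}\quad\mbox{for all }i\mbox{ and }k.
\end{equation}

For $k<0$, both $Q(i,i+k)$ and $K(i,i+k)$ are at most
$g(i+k)/g(i)\le e^{-\rho|k|}$. For $k\ge0$, both are at most
$\sum_{l\ge k}Q(i,i+l)\le C\sum_{l\ge k}e^{-\rho l}$. This proves (C).

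For $i\ge1$ and $k\ge-i/2$, it follows from \eqref{lipschitz} that
$$
\biggl|\frac{g(i+k)}{g(i)}-e^{\beta(i)k}\biggr|
\le w(k)\biggl|\int_i^{i+k}(\beta(y)-\beta(i))dy\biggr|
\le w(k)\gamma(i/2)k^2.
$$
For $-i\le k<-i/2$, the left side is at most $w(k)$. So, by
\eqref{weight},
$$
\bigl|\E Y_i-\E e^{\beta(i)\xi(i)}\bigr|
\le C\gamma(i/2)\sum_{k\in\Z}k^2e^{-\rho|k|}
+C\sum_{k>i/2}e^{-\rho k}.
$$
The right side is summable in $i$, and \eqref{summable.var} yields (A).

Finally, $g(i+k)/g(i)\to e^{\beta k}$ for each $k$, so
$Y_i\Rightarrow e^{\beta\xi}$ and (B) follows from (A) as before.
Steps 1 and 2 now show that $\pi(i)g(i)$ has a finite positive limit.
\end{proof}

Let us note in closing that the majorant $\Xi$ in Theorem
\ref{th:main} serves only to verify (C), which Step 1 does not use.
Under the standing assumptions of this section, \eqref{summable} alone
therefore implies $\pi(i)=O(e^{-\beta i})$.

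\end{document}
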